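\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}

\begin{document}

\title[Atoms and spaces of smooth functions]{Atoms of measures and spaces of smooth
functions with mixed homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Differential operators $T_1,\dots,T_l$ with constant coefficients on $\mathbb{T}^n$
determine a Banach space $X$ with the norm $\max_j\|T_jf\|_\infty$. Kislyakov, Maksimov,
and Stolyarov showed that $X^{**}$ is not isomorphic to a complemented subspace of any
$C(K)$ if two of the $T_j$ have linearly independent senior parts for some pattern of
mixed homogeneity. We give a short proof, the same in all dimensions, that uses neither
embedding theorems nor absolutely summing operators.

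It rests on the fact that a linear differential equation among measures forces a linear
relation among their atoms.
\end{abstract}
\maketitle

\section{Introduction}

In one variable, smoothness does not affect the isomorphic type: $C^{(k)}(\mathbb{T})$ is
isomorphic to $C(\mathbb{T})$. The failure of this in several variables goes back to
Grothendieck \cite{G} and Henkin \cite{H}. Stronger results for the classical spaces were
obtained in \cite{K} and \cite{KwP}, anisotropic spaces were studied in \cite{PS},
\cite{Si}, and \cite{KSi}, and spaces defined by general differential expressions in
\cite{KM} and \cite{M}. Our subject is the theorem of Kislyakov, Maksimov, and Stolyarov
\cite{KMS1}, \cite{KMS2}, which combines the last two settings.

We first fix the notation. Scalars are complex, $K$ is a compact Hausdorff space, and a
measure is a finite complex Borel measure. We write $\mathbb{T}^n=\mathbb{R}^n/\mathbb{Z}^n$,
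$e_m(x)=e^{2\pi i m\cdot x}$ for $m\in\mathbb{Z}^n$, and
$D^\alpha=\partial_1^{\alpha_1}\cdots\partial_n^{\alpha_n}$. All differential operators have
constant coefficients. Given a collection $T=(T_1,\dots,T_l)$ of such operators, put
\[
\|f\|_T=\max_{1\leqslant j\leqslant l}\|T_jf\|_\infty
\]
for trigonometric polynomials $f$. Factoring out the kernel of this seminorm and
completing, we obtain the space $C^T(\mathbb{T}^n)$.

Positive numbers $a_1,\dots,a_n$ define a \textit{pattern of mixed homogeneity}, that is,
the hyperplane $\Lambda=\{w=1\}$, where
\[
w(\alpha)=\frac{\alpha_1}{a_1}+\dots+\frac{\alpha_n}{a_n}.
\]
We say that an operator $S=\sum_\alpha s_\alpha D^\alpha$ \textit{lies under} $\Lambda$ if
$w(\alpha)\leqslant1$ whenever $s_\alpha\ne0$. Its \textit{$\Lambda$-senior part} is then
$\sum_{w(\alpha)=1}s_\alpha D^\alpha$.

\begin{theorem}[Kislyakov, Maksimov, Stolyarov]\label{main}
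Let $T_1,\dots,T_l$ lie under $\Lambda$, and let two of their $\Lambda$-senior parts
$\tau_1,\dots,\tau_l$ be linearly independent. Then there is no $K$ for which
$C^T(\mathbb{T}^n)^{**}$ is isomorphic to a complemented subspace of $C(K)$.
\end{theorem}

The proof in \cite{KMS1} is written out for $n=2$. It requires a new Sobolev-type embedding
theorem, multiplier estimates that remove the junior terms, the Grothendieck theorem, and
a computation showing that a certain operator is not $2$-summing. Higher dimensions
bring further difficulties, which were overcome in \cite{KMS2}. Tselishchev \cite{Ts}
later used the embedding theorem of \cite{KMS2} to show that these spaces even lack local
unconditional structure. We reprove neither that result nor the embedding theorems. Our aim is
to show that Theorem \ref{main} needs none of these tools, because it follows at once from
two elementary statements. In both, the equations are understood in the sense of
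distributions, and $\delta$ is the unit mass at $0$.

\begin{proposition}\label{measures}
Let $T$ be an arbitrary collection such that $C^T(\mathbb{T}^n)^{**}$ is isomorphic to a
complemented subspace of $C(K)$. Then there are measures $\mu_{jk}$ on $\mathbb{T}^n$,
$1\leqslant j,k\leqslant l$, such that
\begin{align}
\sum_{k=1}^l T_k\mu_{jk}&=T_j\delta &&\text{for all } j,\label{fix}\\
T_s\mu_{jk}&=T_j\mu_{sk} &&\text{for all } j,k,s.\label{range}
\end{align}
\end{proposition}

\begin{lemma}\label{atoms}
Let $S_1,\dots,S_N$ lie under $\Lambda$ and have $\Lambda$-senior parts
$\sigma_1,\dots,\sigma_N$. If measures $\nu_1,\dots,\nu_N$ on $\mathbb{T}^n$ satisfy
$\sum_rS_r\nu_r=0$, then
\[
\sum_{r=1}^N\nu_r(\{0\})\,\sigma_r=0 .
\]
\end{lemma}

The ideas behind these statements have a history. Proposition \ref{measures} comes from
averaging a projection over a compact group, as in Rudin \cite{R1} and Henkin \cite{H}.
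For a single operator, this route is taken in \cite{M} and \cite{KMS1}, where it ends with
the Cohen idempotent theorem. For the usual homogeneity, Lemma \ref{atoms} is a form of
the known fact that a cocanceling differential constraint excludes point masses; see
\cite{VS} and \cite{ADHR}.

The closest earlier argument is due to Curc\u{a} and Wojciechowski \cite{CW}. They
reprove Henkin's theorem that the gradients are not complemented in $C(\mathbb{T}^n)^n$ by
averaging over the torus and applying a version of Wiener's theorem on atoms, an idea
they trace to Kahane. Their main theorem extends this to kernels of matrix multipliers
that are homogeneous in the usual sense. The scheme ``average, then look at the atom at
the origin'' is therefore already in \cite{CW}. What we add is to record the averaged
projection as the differential equations \eqref{fix} and \eqref{range}, and to extract
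the atoms from these with one test function instead of means of Fourier coefficients.
Mixed homogeneity, junior terms, zeros of the symbols, and the dimension then
need no separate treatment.

In \S\ref{beyond} we collect some by-products, which the reader interested only in
Theorem \ref{main} may skip. In \S\ref{noniso} we prove Proposition \ref{measures} and
deduce the theorem, and in \S\ref{atomsec} we prove Lemma \ref{atoms}. These last two
sections use only textbook facts: the theorems of Hahn--Banach, Banach--Alaoglu, Riesz,
and Fej\'er, partitions of unity, and dominated convergence.

\section{Beyond Theorem \ref{main}}\label{beyond}

\subsection{Statements}
It was noticed in \cite{KMS1} that a rational change of variables can make
Theorem \ref{main} applicable when it was not so initially. Rationality turns out to
be unnecessary.

\begin{theorem}\label{oblique}
Theorem \textup{\ref{main}} remains true if, in the definitions involving $\Lambda$, the
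derivatives $\partial_1,\dots,\partial_n$ are replaced by the derivatives along the
vectors of any basis of $\mathbb{R}^n$.
\end{theorem}

For instance, this covers $T=((\partial_1+\sqrt2\,\partial_2)^2,\partial_1)$. We can also
decide the two examples left open in \cite{KMS1}.

\begin{proposition}\label{examples}
\textup{(a)} If $\theta\in\mathbb{R}$ and $T=(\id,\partial_1+\theta\partial_2)$, then
$C^T(\mathbb{T}^2)$ is isomorphic to $C(\mathbb{T}^2)$.

\textup{(b)} If $T=(\id,2\pi i\partial_1-\partial_2^2)$, then $C^T(\mathbb{T}^2)^{**}$ is not
isomorphic to a complemented subspace of any $C(K)$.
\end{proposition}

\subsection{Proofs}
For Theorem \ref{oblique}, note that Proposition \ref{measures} does not involve
$\Lambda$, and that the proof of Lemma \ref{atoms} takes place in a small neighborhood of
$0$, where any linear coordinates may be used. So the argument of \S\ref{contr} applies
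unchanged.

To prove (a), put $L=\partial_1+\theta\partial_2$ and $v=(1,\theta)$. For a trigonometric
polynomial $f$ we have
\[
f(x)=\int_0^\infty e^{-t}(f+Lf)(x-tv)\,dt .
\]
Hence $\|f\|_\infty\leqslant\|f+Lf\|_\infty$, and so
$\frac12\|f\|_T\leqslant\|f+Lf\|_\infty\leqslant2\|f\|_T$. The symbol
$1+2\pi i\,m\cdot v$ of $\id+L$ has no zeros, so this operator maps the trigonometric
polynomials onto themselves. It extends to the required isomorphism.

To prove (b), suppose the contrary and take $\mu=\mu_{11}$ from
Proposition \ref{measures}. The symbol of $T_2$ is $4\pi^2(m_2^2-m_1)$. By \eqref{fix},
$\hat\mu(N^2,N)=1$ for all $N\in\mathbb{N}$. By \eqref{range}, $T_2\mu=\mu_{21}$, so
$|m_1-m_2^2|\,|\hat\mu(m)|\leqslant C$. Thus the measures $\nu_N=e_{-(N^2,N)}\mu$ satisfy
\[
\hat\nu_N(0)=1,\qquad |m_1-m_2^2-2Nm_2|\,|\hat\nu_N(m)|\leqslant C .
\]
Let $\nu$ be the weak$^*$ limit of a subsequence. Then $\hat\nu(0)=1$, $\hat\nu(m)=0$ for
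$m_2\ne0$, and $|m_1\hat\nu(m_1,0)|\leqslant C$. So $\nu$ is nonzero and has a density in
$L^2$. Now we repeat the proof of Helson's translation lemma (see \cite{R2}). By the
Riemann--Lebesgue lemma, only the singular part $\mu^{\rm sing}$ of $\mu$ contributes to
the limit, whence $|\int g\,d\nu|\leqslant\int|g|\,d|\mu^{\rm sing}|$ for all continuous
$g$. Therefore $\nu$ is singular, a contradiction.

\section{Nonisomorphism}\label{noniso}

Let $E=C(\mathbb{T}^n)^l$ with the maximum norm, and let $X$ be the closure in $E$ of the
set of tuples $Tf=(T_1f,\dots,T_lf)$, where $f$ is a trigonometric polynomial. Then $X$
is isometric to $C^T(\mathbb{T}^n)$. We view $X$ as a subspace of $X^{**}$. Throughout this
section we assume that $X^{**}$ is isomorphic to a complemented subspace of $C(K)$. In
other words, there are bounded operators $U\colon X^{**}\to C(K)$ and
$V\colon C(K)\to X^{**}$ with $VU=\id$.

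\subsection{A reduction}
The assumption is used only through the following classical fact, which appears in
\cite{KMS1} in dual form (see also \cite{LR}). We include a proof.

\begin{lemma}\label{extension}
There is a bounded linear operator $R\colon E\to X^{**}$ with $Ru=u$ for $u\in X$.
\end{lemma}

\begin{proof}
For each $t\in K$, extend the functional $u\mapsto(Uu)(t)$ from $X$ to a functional
$F_t\in E^*$ of norm at most $\|U\|$. Given a finite set $A\subset X$ and
$\varepsilon>0$, cover $K$ by finitely many nonempty open sets $O_r$ on which the
functions $Uu$, $u\in A$, oscillate by at most $\varepsilon$. Choose points $t_r\in O_r$
and a partition of unity $\{\psi_r\}$ subordinate to this cover, and put
\[
R_{A,\varepsilon}\,g=V\Big(\sum_rF_{t_r}(g)\,\psi_r\Big),\qquad g\in E.
\]
Then $\|R_{A,\varepsilon}\|\leqslant\|U\|\|V\|$, and
$\|R_{A,\varepsilon}u-u\|\leqslant\varepsilon\|V\|$ for $u\in A$. Balls in $X^{**}$ are
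weak$^*$ compact. So, as $A$ increases and $\varepsilon\to0$, the net $R_{A,\varepsilon}$
has a limit point $R$ in the topology of pointwise weak$^*$ convergence. This operator
has the required properties.
\end{proof}

\subsection{Averaging and the Riesz theorem}
Here we prove Proposition \ref{measures}. For $g\in C(\mathbb{T}^n)$, put
$R_kg=R(0,\dots,g,\dots,0)$, with $g$ in the $k$th place. For a trigonometric polynomial
$h$, let $[h]_j\in X^*$ be the functional $(u_1,\dots,u_l)\mapsto\int u_jh$. Its norm is
at most $\|h\|_1$. Define
\[
b_{jk}(m)=\langle R_ke_m,[e_{-m}]_j\rangle,\qquad m\in\mathbb{Z}^n .
\]

These numbers are the Fourier coefficients of a measure. Indeed, let $g$ and $h$ be
trigonometric polynomials, and write $g_y=g(\cdot+y)=\sum_m\hat g(m)e_m(y)e_m$. By the
orthogonality of characters,
\[
\int_{\mathbb{T}^n}\langle R_kg_y,[h_y]_j\rangle\,dy=\sum_m b_{jk}(m)\,\hat g(m)\,\hat h(-m).
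\]
The modulus of the left-hand side is at most $\|R\|\,\|g\|_\infty\|h\|_1$. Letting $h$ run
through the Fej\'er kernels, we obtain
\[
\Big|\sum_m b_{jk}(m)\,\hat g(m)\Big|\leqslant\|R\|\,\|g\|_\infty .
\]
By the Riesz theorem, this sum equals $\int g(-x)\,d\mu_{jk}(x)$ for some measure
$\mu_{jk}$. Taking $g=e_m$ gives $\hat\mu_{jk}(m)=b_{jk}(m)$.

It remains to check the two equations. Let $P_j$ be the symbol of $T_j$, so that
$T_je_m=P_j(m)e_m$. Since $R$ fixes $Te_m\in X$, we have $\sum_kP_k(m)R_ke_m=Te_m$.
Pairing with $[e_{-m}]_j$, we get
\[
\sum_kP_k(m)\,\hat\mu_{jk}(m)=P_j(m),
\]
which is \eqref{fix}. Next, the functionals $P_s(m)[e_{-m}]_j$ and $P_j(m)[e_{-m}]_s$
coincide on $X$, because both take the value $P_s(m)P_j(m)\hat f(m)$ at $Tf$. Pairing them
with $R_ke_m$, we get
\[
P_s(m)\,\hat\mu_{jk}(m)=P_j(m)\,\hat\mu_{sk}(m),
\]
which is \eqref{range}. \qed

\subsection{Contradiction}\label{contr}
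Now let $T$ be as in Theorem \ref{main}, numbered so that $\tau_1$ and $\tau_2$ are
linearly independent. By \eqref{range}, $T_2\mu_{1k}-T_1\mu_{2k}=0$, and
Lemma \ref{atoms} gives
\[
\mu_{1k}(\{0\})\,\tau_2-\mu_{2k}(\{0\})\,\tau_1=0 .
\]
Hence $\mu_{1k}(\{0\})=0$ for every $k$. The same lemma, applied to \eqref{fix} with $j=1$,
gives
\[
\tau_1=\sum_k\mu_{1k}(\{0\})\,\tau_k=0 .
\]
This contradicts linear independence and proves Theorem \ref{main}. \qed

\section{Atoms}\label{atomsec}

Finally, we prove Lemma \ref{atoms}. Write $S_r=\sum_{w(\beta)\leqslant1}s_{r\beta}D^\beta$
and fix a multiindex $\alpha$ with $w(\alpha)=1$. We must show that
$\sum_rs_{r\alpha}\nu_r(\{0\})=0$.

Take a smooth compactly supported function $\varphi$ on $\mathbb{R}^n$ that equals
$x^\alpha/\alpha!$ near the origin, and put
\[
\varphi_t(x)=t^{-1}\varphi(t^{1/a_1}x_1,\dots,t^{1/a_n}x_n),\qquad t=1,2,\dots.
\]
Since all $a_k$ are positive, the support of $\varphi_t$ shrinks to the origin. So, for
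large $t$, we may regard $\varphi_t$ as a smooth function on the torus. We have
\[
D^\beta\varphi_t(x)=t^{w(\beta)-1}(D^\beta\varphi)(t^{1/a_1}x_1,\dots,t^{1/a_n}x_n).
\]
For $w(\beta)\leqslant1$, these functions are bounded uniformly in $t$. At any point
$x\ne0$ they vanish for large $t$. At $x=0$ they equal $1$ if $\beta=\alpha$ and $0$
otherwise. By dominated convergence,
\[
0=\Big\langle\sum_rS_r\nu_r,\varphi_t\Big\rangle
=\sum_{r,\beta}(-1)^{|\beta|}s_{r\beta}\int D^\beta\varphi_t\,d\nu_r
\ \xrightarrow[t\to\infty]{}\ (-1)^{|\alpha|}\sum_rs_{r\alpha}\,\nu_r(\{0\}),
\]
as required. \qed

\begin{thebibliography}{KMS2}

\bibitem[ADHR]{ADHR} A. Arroyo-Rabasa, G. De Philippis, J. Hirsch, and F. Rindler,
\textit{Dimensional estimates and rectifiability for measures satisfying linear PDE
constraints}, Geom. Funct. Anal. \textbf{29} (2019), 639--658.

\bibitem[CW]{CW} E. Curc\u{a} and M. Wojciechowski, \textit{Nonexistence of Henkin type
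projections via a Wiener theorem for multipliers}, arXiv:2604.23161 (2026).

\bibitem[G]{G} A. Grothendieck, \textit{Erratum au m\'emoire: Produits tensoriels
topologiques et espaces nucl\'eaires}, Ann. Inst. Fourier \textbf{6} (1956), 117--120.

\bibitem[H]{H} G. M. Henkin, \textit{Absence of a uniform homeomorphism between spaces of
smooth functions of one and of $n$ variables $(n\geqslant2)$}, Mat. Sb. \textbf{74} (1967),
595--607.

\bibitem[K]{K} S. V. Kislyakov, \textit{Sobolev imbedding operators and the nonisomorphism
of certain Banach spaces}, Funktsional. Anal. i Prilozhen. \textbf{9} (1975), no.~4, 22--27.

\bibitem[KM]{KM} S. V. Kislyakov and D. V. Maksimov, \textit{Isomorphic type of the space
of smooth functions determined by a finite family of differential operators}, Zap. Nauchn.
Sem. POMI \textbf{327} (2005), 78--97.

\bibitem[KMS1]{KMS1} S. V. Kislyakov, D. V. Maksimov, and D. M. Stolyarov,
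\textit{Differential expressions with mixed homogeneity and spaces of smooth functions they
generate}, arXiv:1209.2078 (2012).

\bibitem[KMS2]{KMS2} S. V. Kislyakov, D. V. Maksimov, and D. M. Stolyarov,
\textit{Differential expressions with mixed homogeneity and spaces of smooth functions they
generate in arbitrary dimension}, J. Funct. Anal. \textbf{269} (2015), 3220--3263.

\bibitem[KSi]{KSi} S. V. Kislyakov and N. G. Sidorenko, \textit{Absence of a local
unconditional structure in anisotropic spaces of smooth functions}, Sibirsk. Mat. Zh.
\textbf{29} (1988), no.~3, 64--77.

\bibitem[KwP]{KwP} S. Kwapie\'n and A. Pe{\l}czy\'nski, \textit{Absolutely summing operators
and translation invariant spaces of functions on compact abelian groups}, Math. Nachr.
\textbf{94} (1980), 303--340.

\bibitem[LR]{LR} J. Lindenstrauss and H. P. Rosenthal, \textit{The $\mathcal{L}_p$ spaces},
Israel J. Math. \textbf{7} (1969), 325--349.

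\bibitem[M]{M} D. V. Maksimov, \textit{Isomorphic type of the space of smooth functions
determined by a finite family of differential operators. II}, Zap. Nauchn. Sem. POMI
\textbf{333} (2006), 62--65.

\bibitem[PS]{PS} A. Pe{\l}czy\'nski and K. Senator, \textit{On isomorphisms of anisotropic
Sobolev spaces with ``classical Banach spaces'' and a Sobolev type embedding theorem},
Studia Math. \textbf{84} (1986), 169--215.

\bibitem[R1]{R1} W. Rudin, \textit{Projections on invariant subspaces}, Proc. Amer. Math.
Soc. \textbf{13} (1962), 429--432.

\bibitem[R2]{R2} W. Rudin, \textit{Fourier analysis on groups}, Interscience, New York, 1962.

\bibitem[Si]{Si} N. G. Sidorenko, \textit{Nonisomorphism of certain Banach spaces of smooth
functions to the space of continuous functions}, Funktsional. Anal. i Prilozhen.
\textbf{21} (1987), no.~4, 91--93.

\bibitem[Ts]{Ts} A. Tselishchev, \textit{Absence of local unconditional structure in spaces
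of smooth functions on the torus of arbitrary dimension}, arXiv:2104.03104 (2021).

\bibitem[VS]{VS} J. Van Schaftingen, \textit{Limiting Sobolev inequalities for vector fields
and canceling linear differential operators}, J. Eur. Math. Soc. \textbf{15} (2013),
877--921.

\end{thebibliography}

\end{document}
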